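\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{{\mathcal G}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The added mass technique in any dimension]{The added mass technique in any
dimension: \\ sharp conditions for quasi-linear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J62; 49J45}
\keywords{Constrained minimization, loss of mass, quasi-linear elliptic systems,
quasiminimizers}

\begin{document}

\begin{abstract}
Jeanjean and Squassina proved that a general class of constrained quasi-linear
problems has a minimizer when $N=1$, and asked whether this remains true for
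$N\geq 2$. We determine exactly for which values of the dimension and of the
structural constants the answer is positive, borderline cases included. For these
values we prove existence without their monotonicity assumption on the
nonlinearity. For all the other values we construct a counterexample.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the loss of mass in constrained minimization problems on
$\R^N$. We first isolate the two mechanisms that decide whether a minimizer exists.
Let $X$ be a set of functions, let $J$ and $\G$ be functionals on $X$, called energy
and mass, and consider
\begin{equation}\label{prob}
T=\inf\{J(u):\ u\in X,\ \G(u)=1\}.
\end{equation}

\begin{proposition}\label{abstract}
{\rm i)} Let $u$ minimize $J$ on $\{\G\leq 1\}$. Then $u$ solves~\eqref{prob},
provided that
\begin{enumerate}
\item[(A)] if $\G(u)<1$, some $w\in X$ satisfies $\G(w)\leq 1$ and $J(w)<J(u)$.
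\end{enumerate}
{\rm ii)} Let $J\geq T$ on $\{\G<1\}$. Then~\eqref{prob} has no solution, provided that
\begin{enumerate}
\item[(R)] for each $u\in X$ with $\G(u)=1$, some $w\in X$ satisfies $\G(w)<1$ and
$J(w)<J(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In i), minimality and (A) force $\G(u)=1$. In ii), a solution $u$ would give
$T\leq J(w)<J(u)=T$.
\end{proof}

Part i) is a form of the added mass technique of Jeanjean and Squassina~\cite{JS},
and in part ii) mass is removed instead. The whole difficulty is to decide which of
(A) and (R) holds. We do so for
\begin{equation}\label{funct}
J(u)=\sum_{k=1}^m\int_{\R^N}j_k(u_k,|\nabla u_k|)\,dx-\int_{\R^N}F(|x|,u)\,dx,
\qquad \G(u)=\sum_{k=1}^m\int_{\R^N}G_k(u_k)\,dx,
\end{equation}
where $\nu t^p\leq j_1(s,t)\leq\beta t^p$ near the origin, and $F$ obeys a lower bound
$F(r,se_1)\geq \mu r^{-\tau}s^{p+\sigma}$ of the kind introduced by
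Stuart~\cite{stuart}.

The concentration-compactness method of Lions~\cite{lions} excludes the loss of mass
through strict subadditivity, which is usually obtained by scaling.
For~\eqref{funct}, Hajaiej and Squassina~\cite{HS} use the scaling $u\mapsto tu$,
under hypotheses that tie the homogeneity of $F$ to that of the $j_k$; see~\cite{HK}
for related problems with several constraints. For autonomous semi-linear problems,
dilations or coupled rearrangements make homogeneity assumptions unnecessary, see
Shibata~\cite{shibata} and Jeanjean and Lu~\cite{JL}. However, these operations move
$u$ outwards, which is unfavourable when $F$ decays in $|x|$.

Without homogeneity, the closest result we know is~\cite[Theorem 2.2]{JS}. It gives a
minimizer in two situations: when $N=1$ and $F$ is strictly increasing near zero in one
variable, and when $\tau=0$ and the bound $j_k(s,t)\leq\beta t^p$ is global. Whether
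the first statement holds for $N\geq 2$ is left open there, and we are not aware of a
later answer. For smooth semi-linear problems with $N\leq 4$ one can use the
Euler--Lagrange equation and a Liouville theorem, see~\cite[Proposition 2.10]{JS}
and~\cite{ikoma}. No such equation is available for~\eqref{funct}, whose data are not
assumed to be differentiable.

We answer the question for every choice of $N,p,\nu,\beta,\tau,\sigma$. For instance,
let $p=2$, so that the range considered in~\cite{JS} is $N\sigma+2\tau<4$. If
$$
N\sigma+\Big(2+\frac4N\Big)\tau\leq 4,
$$
a minimizer always exists. In the rest of the range, a minimizer exists for all
admissible data if and only if
$$
N\leq 2,\qquad\text{or}\qquad N=3\ \text{ and }\ \beta/\nu\leq 9/8,
\qquad\text{or}\qquad N=4\ \text{ and }\ \beta=\nu.
$$
The existence results need no monotonicity of $F$, so they improve on~\cite{JS} even
for $N=1$. The counterexamples do satisfy the monotonicity assumption of~\cite{JS}.

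The results are stated in Section~\ref{statements} (subsections~\ref{S1},~\ref{S2}
and~\ref{S3}) and proved, in the same order, in Section~\ref{proofs}
(subsections~\ref{P1},~\ref{P2} and~\ref{P3}).

\vskip14pt
\begin{center}\textbf{Notations.}\end{center}
\begin{enumerate}
\item Throughout, $N,m\geq 1$ are integers, $p>1$, and
$$
\ell=p+\frac{p^2}{N},\qquad a=\frac Np,\qquad b=\frac{N-p}{p-1}.
$$
\item $\R^m_+=[0,\infty)^m$, $(e_i)$ is the standard basis of $\R^m$, and
$t_+=\max\{t,0\}$.
\item $B(y,R)$ is the open ball with centre $y$ and radius $R$, $B_R=B(0,R)$, $|B_R|$
is its measure, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$.
\item A function is \emph{Schwarz symmetric} if its components are nonnegative, radial
and radially non-increasing. The Schwarz rearrangement of $w\geq0$ is $w^*$.
\item A radial function of $W^{1,p}(\R^N)$ is identified with its profile, which is
locally absolutely continuous on $(0,\infty)$.
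\item For $h,R>0$ we put $\phi_{h,R}(x)=h\min\{1,(2-|x|/R)_+\}$.
\item $c$ and $C$ are positive constants that may change from line to line.
\end{enumerate}

\section{Statements of the main results}\label{statements}

From now on $J$ and $\G$ are given by~\eqref{funct}, and $X$ is the set of
$u\in W^{1,p}(\R^N,\R^m)$ such that $j_k(u_k,|\nabla u_k|)$ and $G_k(u_k)$ are
integrable for every $k$.

\subsection{Existence for a general class of quasi-linear problems}\label{S1}
We fix $\delta>0$ and make the following assumptions.

\vskip3pt\noindent
$\bullet$ {\bf Assumptions on $j_k$.}
Each $j_k:\R\times[0,\infty)\to[0,\infty)$ is continuous, is convex and non-decreasing
in the second variable, and vanishes at $(0,0)$. For some $\nu_0>0$ and
$0<\nu\leq\beta$,
\begin{align}
&\nu_0t^p\leq j_k(|s|,t)\leq j_k(s,t) &&\text{for $s\in\R$, $t\geq 0$ and all $k$},
\label{j1}\\
&\nu t^p\leq j_1(s,t)\leq\beta t^p &&\text{for $s,t\in[0,\delta]$}.\label{j2}
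\end{align}

\vskip3pt\noindent
$\bullet$ {\bf Assumptions on $F$.}
The function $F:(0,\infty)\times\R^m\to\R$ is measurable and bounded in $r$ for each
$s$, continuous in $s$ for each $r$, and
\begin{equation}\label{F0}
F(r,0)=0,\qquad F(r,s_1,\dots,s_m)\leq F(r,|s_1|,\dots,|s_m|).
\end{equation}
It is cooperative: for all $i$ and $h>0$, on $(0,\infty)\times\R^m_+$,
\begin{equation}\label{F1}
\begin{gathered}
F(r,s+he_i)-F(r,s)\ \text{ is non-increasing in $r$}\\
\text{and non-decreasing in $s_k$ for every $k\neq i$}.
\end{gathered}
\end{equation}
For $s\in\R^m_+$, the first two limits being uniform in $r$,
\begin{equation}\label{F2}
\limsup_{s\to0}\frac{F(r,s)}{|s|^p}<\infty,\qquad
\lim_{|s|\to\infty}\frac{F(r,s)}{|s|^\ell}=0,\qquad
\lim_{r\to\infty,\ s\to0}\frac{F(r,s)}{|s|^p}=0.
\end{equation}
Moreover $F(r,s)\geq 0$ for $s\in\R^m_+$ with $|s|\leq\delta$, and there are
$\mu,r_0>0$ such that
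\begin{equation}\label{F3}
F(r,te_1)\geq\mu r^{-\tau}t^{p+\sigma}\qquad\text{for $r>r_0$ and $t\in[0,\delta]$},
\end{equation}
where
\begin{equation}\label{range}
\tau\geq0,\qquad\sigma\geq 0,\qquad N\sigma+p\tau<p^2.
\end{equation}

\vskip3pt\noindent
$\bullet$ {\bf Assumptions on $G_k$.}
Each $G_k:\R\to[0,\infty)$ is continuous, $G_k(0)=0$ and, for some $\gamma>0$,
\begin{equation}\label{G1}
\gamma|s|^p\leq G_k(|s|)\leq G_k(s)\quad\text{for $s\in\R$},\qquad
G_1(s)=G_1(1)s^p\quad\text{for $s\geq0$}.
\end{equation}

We call all of these the \emph{standing assumptions}. When $p<N\leq p^2$ we set
$$
Q=\frac{a^p}{p\,b^{p-1}}=\frac{N^p}{p^{p+1}}\Big(\frac{p-1}{N-p}\Big)^{p-1}.
$$
One has $Q\geq 1$, with equality exactly when $N=p^2$.

\begin{theorem}\label{main}
Let the standing assumptions hold, together with one of the conditions
\begin{enumerate}
\item[(C1)] $N\sigma+\ell\tau\leq p^2$;
\item[(C2)] $N\leq p$;
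\item[(C3)] $p<N<p^2$ and $\beta/\nu<Q$;
\item[(C4)] $p(p+1)/2\leq N\leq p^2$ and $\beta/\nu=Q$.
\end{enumerate}
Then problem~\eqref{prob} has a Schwarz symmetric solution.
\end{theorem}

\begin{remark}
After relabelling the components, the standing assumptions follow from those
of~\cite[Theorem 2.2]{JS}. (The inequality $G_k(|s|)\leq G_k(s)$ is not displayed
in~\cite{JS}, but it is implicit there when $u_k$ is replaced by $|u_k|$.) The case
$N=1$ of that theorem falls under (C2), and the case $\tau=0$ under (C1). Neither the
monotonicity of $F$ nor a global upper bound on $j_k$ is required.
\end{remark}

\begin{remark}
The constant $Q$ has a meaning in potential theory. It is the optimal quasiminimizing
constant of $|x|^{-N/p}$ for the $p$-Dirichlet integral, found by A.~Bj\"orn and
J.~Bj\"orn~\cite{BB}. Roughly speaking, a minimizer that has lost mass is a
quasisuperminimizer near infinity with constant $\beta/\nu$, and $|x|^{-N/p}$ is the
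borderline decay for $L^p$. No result of~\cite{BB} is needed below.
\end{remark}

\subsection{Problems with additional structure}\label{S2}
Conditions (C1)--(C4) involve only the constants in the standing assumptions. They can
be replaced by mild information on the shape of $F$ alone, or of $j_1$ alone.

\begin{proposition}\label{structure}
Let the standing assumptions hold, together with one of the conditions
\begin{enumerate}
\item[i)] there are $\theta,\theta'\in(0,1)$ such that
$F(r,\theta te_1)\leq\theta'F(r,te_1)$ for $r>r_0$ and $t\in[0,\delta]$;
\item[ii)] $N\geq2$ and, with $q=\frac{N+p}{p+1}$, the map $t\mapsto t^{-q}j_1(s,t)$ is
non-decreasing on $(0,\delta]$ for each $s\in[0,\delta]$.
\end{enumerate}
Then problem~\eqref{prob} has a Schwarz symmetric solution.
\end{proposition}

The condition $F(r,ts)\geq t^\alpha F(r,s)$ for $t\geq1$, used in~\cite{HS} with
$\alpha\geq p$, implies i). Hence the accompanying condition
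$j_k(ts,t\xi)\leq t^\alpha j_k(s,\xi)$ of~\cite{HS} can be dropped. Part ii) covers all
Lagrangians $j_1(s,t)=A(s)t^p$ when $2\leq N\leq p^2$, for example $(1+s^2)t^2$ up to
$N=4$.

\subsection{Problems without a minimizer}\label{S3}
The list in Theorem~\ref{main} is complete.

\begin{theorem}\label{sharp}
Let $N\geq1$, $p>1$, $0<\nu\leq\beta$, and let $\tau,\sigma$ satisfy~\eqref{range}.
Suppose that none of {\rm (C1)--(C4)} holds. Then there are data with $m=1$,
$\delta=1$ and $G_1(s)=\gamma|s|^p$ which satisfy the standing assumptions with these
constants, and for which~\eqref{prob} has no solution. In addition:
\begin{enumerate}
\item[i)] $\nu t^p\leq j_1(s,t)\leq\beta t^p$ for all $s\in\R$ and $t\geq0$, and
$j_1(s,t)=\nu t^p$ if $N>p^2$;
\item[ii)] $F$ and $\partial_sF$ are continuous and nonnegative, $F(r,\cdot)$ is
strictly increasing on $[0,1]$, and $F(r,s)\to0$ as $r\to\infty$, uniformly in $s$.
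\end{enumerate}
\end{theorem}

\begin{remark}
The range~\eqref{range} always contains pairs violating (C1). Therefore the
one-dimensional statement of~\cite[Theorem 2.2]{JS} extends unchanged to dimension $N$
if and only if $N\leq p$. For $p=2$ and $N\geq5$ the examples are semi-linear, so the
one-dimensional result~\cite[Proposition 2.9]{JS} on Stuart's problem does not extend
to these dimensions either.
\end{remark}

\section{Proofs of the main results}\label{proofs}

We begin with some facts that hold under the standing assumptions. By~\eqref{F1}, for
each $r$ the function $F(r,\cdot)-F(1,\cdot)$ is monotone for the componentwise order
of $\R^m_+$, and it vanishes at $0$. So $F$ is bounded on $(0,\infty)\times[0,L]^m$ for
every $L$, and~\eqref{F2} gives, for each $\eps>0$,
\begin{equation}\label{growth}
|F(r,s)|\leq C_\eps|s|^p+\eps|s|^\ell\qquad\text{for $r>0$ and $s\in\R^m_+$}.
\end{equation}
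Thus $J$ takes values in $(-\infty,+\infty]$ on $X$, and it is finite on nonnegative
functions.

We use three known results. First, $w\mapsto\int j_k(w,|\nabla w|)dx$ is sequentially
weakly lower semicontinuous on $W^{1,p}(\R^N)$, because the integrand is nonnegative,
continuous and convex in the gradient~\cite{ioffe}. Second, this integral does not
increase when $w\geq0$ is replaced by $w^*$~\cite[Corollary 3.3]{HS}. Third,
under~\eqref{F1} and~\eqref{growth}, $\int F(|x|,u)dx$ does not decrease when all the
components of a nonnegative $u\in W^{1,p}(\R^N,\R^m)$ are replaced by their Schwarz
rearrangements~\cite{BH}. Consequently, for $u\in X$ and
$u^\sharp=(|u_1|^*,\dots,|u_m|^*)$,
\begin{equation}\label{sym}
u^\sharp\in X,\qquad J(u^\sharp)\leq J(u),\qquad \G(u^\sharp)\leq\G(u).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}\label{P1}
The proof has five steps. Step I is standard and follows~\cite{HS,JS}. The remaining
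steps verify (A).

\vskip5pt\noindent
{\bf Step I. [Minimization on $\{\G\leq1\}$]}
By~\eqref{sym}, there is a Schwarz symmetric minimizing sequence $(u^n)$ for $J$ on
$\{\G\leq 1\}$. It is bounded in $L^p$ by~\eqref{G1}. It is then bounded in $W^{1,p}$
by~\eqref{j1},~\eqref{growth} and the Gagliardo--Nirenberg inequality
$\|w\|_\ell^\ell\leq C\|w\|_p^{p^2/N}\|\nabla w\|_p^p$. A subsequence converges to a
Schwarz symmetric $u$ weakly in $W^{1,p}$, strongly in $L^\ell_{\rm loc}$, and a.e.

Since $|u^n(x)|\leq C|x|^{-N/p}$, the last limit in~\eqref{F2} shows that
$\int_{|x|>R}|F(|x|,u^n)|dx\to0$ as $R\to\infty$, uniformly in $n$.
With~\eqref{growth}, this gives $\int F(|x|,u^n)dx\to\int F(|x|,u)dx$. By lower
semicontinuity and Fatou's lemma, $u$ belongs to $X$ and minimizes $J$ on
$\{\G\leq1\}$. As $u$ is Schwarz symmetric and lies in $L^p$,
\begin{equation}\label{decay}
r^N|u(r)|^p\leq C\int_{r/2<|x|<r}|u|^pdx\to0\qquad\text{as $r\to\infty$}.
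\end{equation}
From now on we suppose that $\G(u)<1$, and we seek a contradiction.

\vskip5pt\noindent
{\bf Step II. [Consequences of a loss of mass]}
Write $u=(v,\hat u)$ with $v=u_1$, and put $j=j_1$, $\kappa=(1-\G(u))/G_1(1)>0$ and
$$
\Phi(r,s)=F(r,s,\hat u(r))-F(r,0,\hat u(r)),\qquad r>0,\ s\geq0.
$$
By~\eqref{F1}, for $0\leq s\leq t$,
\begin{equation}\label{Phi1}
\Phi(r,t)-\Phi(r,s)\ \text{ is non-increasing in $r$ and at least }\
F(r,te_1)-F(r,se_1).
\end{equation}
In particular $\Phi(r,s)\geq F(r,se_1)\geq0$ for $s\in[0,\delta]$. As $r\to\infty$,
$\Phi(r,\cdot)$ decreases on $[0,\delta]$ to a Borel function $\Psi\geq0$, and
\begin{equation}\label{Phi2}
\Phi(r,t)-\Phi(r,s)\geq\Psi(t)-\Psi(s)\qquad\text{for $0\leq s\leq t\leq\delta$}.
\end{equation}
Since $F\geq0$ near $s=0$, we also have
\begin{equation}\label{Phi3}
\Phi(r,s)\leq F(r,s,\hat u(r))\qquad\text{whenever $|\hat u(r)|\leq\delta$}.
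\end{equation}

Let $w\in W^{1,p}(\R^N)$ be nonnegative, with $j(w,|\nabla w|)\in L^1$ and
$\|w\|_p^p\leq\|v\|_p^p+\kappa$. Then $J(u)\leq J(w,\hat u)$, that is,
\begin{equation}\label{min}
\int_{\R^N}\big[\Phi(|x|,w)-\Phi(|x|,v)\big]dx\leq
\int_{\R^N}\big[j(w,|\nabla w|)-j(v,|\nabla v|)\big]dx.
\end{equation}
Call a compactly supported Lipschitz function $\phi$ \emph{admissible} if
$0\leq\phi\leq\delta$, $|\nabla\phi|\leq\delta$ and $\|\phi\|_p^p\leq\kappa$. For such a
$\phi$, the choice $w=\max\{v,\phi\}$ and~\eqref{j2} give
\begin{equation}\label{test}
\int_{\{\phi>v\}}\big[j(v,|\nabla v|)+\Phi(|x|,\phi)-\Phi(|x|,v)\big]dx
\leq\beta\|\nabla\phi\|_p^p.
\end{equation}
Set $R(h)=(\kappa/|B_2|)^{1/N}h^{-p/N}$. If $h\leq\delta$ and $1\leq R\leq R(h)$, every
translate of $\phi_{h,R}$ is admissible. Note that
\begin{equation}\label{bump}
\|\nabla\phi_{h,R}\|_p^p\leq|B_{2R}|\,h^pR^{-p},\qquad h^pR(h)^{-p}=Ch^\ell.
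\end{equation}

Combined with~\eqref{Phi2}, the first part of the next lemma says that $\Phi(r,\cdot)$
is non-decreasing up to an error of order $s^\ell$. This replaces the monotonicity
assumption of~\cite{JS}.

\begin{lemma}\label{key}
The following hold.
\begin{enumerate}
\item[i)] There is $K>0$ such that $0\leq\Psi(s)\leq Ks^\ell$ for $s\in[0,\delta]$.
\item[ii)] Let $\theta\in(0,1)$. There are $C_0>0$ and $h_0\in(0,\delta]$ such that
$$
\Phi(r,h)-\Phi(r,\theta h)\leq C_0h^\ell\qquad\text{for $0<h\leq h_0$ and $r\geq R(h)$}.
$$
\item[iii)] $v(r)>0$ for every $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be small and $R=R(h)\geq1$.

i) Use~\eqref{test} with $\phi=\phi_{h,R}(\cdot-y)$. For large $|y|$ we have
$B(y,R)\subset\{\phi>v\}\subset B(y,2R)$. Hence, by~\eqref{Phi3} and~\eqref{bump},
$$
|B_R|\Psi(h)\leq C|B_{2R}|h^\ell+\int_{B(y,2R)}F(|x|,u)\,dx.
$$
The last integral tends to $0$ as $|y|\to\infty$, so $\Psi(h)\leq Ch^\ell$ for small
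$h$. Since $\Psi\leq\Phi(1,\cdot)$ is bounded on $[0,\delta]$, i) follows.

ii) By~\eqref{decay}, $v(R/2)\leq\theta h$ for small $h$. Use~\eqref{test} with
$\phi=\phi_{h,R}$. The annulus $B_R\setminus B_{R/2}$ lies in $\{\phi>v\}$, and
there~\eqref{Phi1},~\eqref{Phi2} and i) give
$$
\Phi(|x|,\phi)-\Phi(|x|,v)\geq\Phi(R,h)-\Phi(R,\theta h)-Kh^\ell.
$$
On the rest of $\{\phi>v\}$ the left-hand side is at least $-Kh^\ell$. Therefore
$$
|B_R\setminus B_{R/2}|\,\big[\Phi(R,h)-\Phi(R,\theta h)\big]\leq C|B_{2R}|h^\ell.
$$
This is the claim for $r=R$, and~\eqref{Phi1} extends it to $r\geq R$.

iii) If $v$ vanishes for large $r$, the proof of ii) works with $\theta=0$.
Then~\eqref{F3} gives, for all small $h$,
\begin{equation}\label{absurd}
h^{p+\sigma+p\tau/N}\leq Ch^{\ell}.
\end{equation}
This contradicts~\eqref{range}.
\end{proof}

\noindent
{\bf Step III. [Conclusion under (C1)]}
Take $\theta=1/2$ in Lemma~\ref{key}. Fix $\eps>0$ and, for large $r$, put
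$s=\eps r^{-N/\ell}\leq h_0$. Let $n\geq0$ be the least integer with $R(2^{-n}s)>r$.
Adding the inequalities in ii) for $h=2^{-i}s$, $0\leq i<n$, we get
$$
\mu r^{-\tau}s^{p+\sigma}\leq\Phi(r,s)\leq2C_0s^\ell+\Phi(r,2^{-n}s).
$$
By the choice of $n$, $(2^{-n}s)^p\leq Cr^{-N}$. So~\eqref{Phi3},~\eqref{decay} and the
last limit in~\eqref{F2} give $\Phi(r,2^{-n}s)=o(r^{-N})$. Multiplying by $r^N$,
$$
\mu\,\eps^{p+\sigma}\,r^{(p^2-N\sigma-\ell\tau)/\ell}\leq2C_0\eps^\ell+o(1)
\qquad\text{as $r\to\infty$}.
$$
Under (C1) it follows that $\mu\eps^{p+\sigma}\leq2C_0\eps^\ell$ for every $\eps>0$.
This is false for small $\eps$, because $p+\sigma<\ell$.

\vskip5pt\noindent
{\bf Step IV. [Rescaling the tail, and conclusion under (C2)]}
The function $M(r)=r^Nv(r)^p$ is continuous and positive, and it tends to $0$ at
infinity. Let $\rho_0=1$, and let $\rho_{n+1}$ be a maximum point of $M$ on
$[2\rho_n,\infty)$. For $n\geq1$ put
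$$
M_n=M(\rho_n),\qquad h_n=v(\rho_n),\qquad V(t)=V_n(t)=v(\rho_nt)/h_n.
$$
The annuli $\{\rho_n/2<|x|<\rho_n\}$ are disjoint, so~\eqref{decay} yields
\begin{equation}\label{sum}
\sum_{n\geq 1}M_n<\infty.
\end{equation}
By construction $M_{n+1}\leq M_n$, $V(1)=1$, and
\begin{equation}\label{record}
V(t)\leq t^{-a}\quad\text{for $t\geq1$},\qquad
V(t)\leq(M_{n+1}/M_n)^{1/p}\,t^{-a}\quad\text{for $t\geq2$}.
\end{equation}

For $s\in[0,\delta]$, convexity and~\eqref{j2} give
$j(s,t)\geq\nu t\min\{t,\delta\}^{p-1}$ for all $t\geq0$. Accordingly, let
$E_n(x)=x\min\{x,\delta\rho_n/h_n\}^{p-1}$. Since $\rho_n/h_n\to\infty$, for large $n$
we have $E_n(x)=x^p$ on $[0,a]$ and
\begin{equation}\label{tangent}
E_n(x)\geq\xi^p+p\xi^{p-1}(x-\xi)\qquad\text{for $x\geq0$ and $\xi\in[0,a]$}.
\end{equation}
Let also $\Psi_n(s)=(\rho_n/h_n)^p\Psi(h_ns)$ and $\eps_n=KM_n^{p/N}$, so that
$\eps_n\to0$. By Lemma~\ref{key} and~\eqref{record}, for large $n$,
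\begin{equation}\label{Psin}
0\leq\Psi_n(s)\leq\eps_ns^\ell\quad\text{for $s\in[0,1]$},\qquad
\Psi_n(V(t))\leq\eps_nt^{-N-p}\quad\text{for $t\geq1$}.
\end{equation}

Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz and compactly supported, with $\psi=1$ on
$[0,1]$ and $\psi>V$ on an interval $(1,t_1)$. Suppose that
$\phi(x)=h_n\psi(|x|/\rho_n)$ is admissible. Insert~\eqref{Phi2} in~\eqref{test},
rescale, and use that $j$ and $\Psi$ are nonnegative. This gives
\begin{equation}\label{scaled}
\int_1^{t_1}\big[\nu E_n(|V'|)+\Psi_n(\psi)\big]t^{N-1}dt\leq
\int_1^\infty\big[\beta|\psi'|^p+\Psi_n(V)\big]t^{N-1}dt.
\end{equation}
Here $\|\phi\|_p^p=N|B_1|M_n\int_0^\infty\psi^pt^{N-1}dt$. In particular, for a fixed
$\psi$, the function $\phi$ is admissible for all large $n$.

Now let $N\leq p$. For $t\geq1$ take $\psi(t)=(1-\log t/\log L)_+$, with $L$ so large
that $\psi(2)>2^{-a}$. As $t^{-a}$ is a convex function of $\log t$, we may take
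$t_1=2$. Put $\xi=1-2^{-a}\in(0,a]$. By~\eqref{record}, $\int_1^2|V'|dt\geq\xi$,
so~\eqref{tangent} gives $\int_1^2E_n(|V'|)dt\geq\xi^p$. From~\eqref{scaled}
and~\eqref{Psin} we obtain
$$
\nu\xi^p\leq\beta(\log L)^{1-p}+\eps_n/p.
$$
Letting $n\to\infty$ and then $L\to\infty$ gives a contradiction.

\vskip5pt\noindent
{\bf Step V. [Conclusion under (C3) or (C4)]}
If $N=p^2$, then (C4) means that $j(s,t)=\nu t^p$ on $[0,\delta]^2$. This case is
covered by Proposition~\ref{structure}~ii), with $q=p$, whose proof uses only Steps I
and II. So let $p<N<p^2$. Then
$$
0<b<a<p,\qquad N-pb=p-b.
$$
For $L\geq3$, take $\psi(t)=t^{-b}$ on $[1,L]$ and $\psi(t)=L^{-b}(2-t/L)_+$ for
$t\geq L$. Then $\psi>V$ on $(1,L)$, $|\psi'|\leq\max\{1,b\}$, and
\begin{equation}\label{psi}
\int_1^\infty|\psi'|^pt^{N-1}dt\leq b^{p-1}+CL^{-b},\qquad
\int_0^\infty\psi^pt^{N-1}dt\leq CL^{p-b}.
\end{equation}
Thus, for large $n$, inequality~\eqref{scaled} holds with
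\begin{equation}\label{L}
t_1=L=c\,M_n^{-1/(p-b)},
\end{equation}
where $c>0$ is small and independent of $n$. We estimate its terms in turn.

\emph{The gradient term.} Put $U(t)=t^{-a}$ and $W=U-V$. Then $W\geq0$, $W(1)=0$ and
$W'=|V'|-|U'|$. By~\eqref{tangent},
$$
\Gamma:=E_n(|V'|)-|U'|^p-p|U'|^{p-1}W'\geq0\qquad\text{a.e.\ on $(1,\infty)$}.
$$
We have $|U'|^pt^{N-1}=a^pt^{-p-1}$ and $|U'|^{p-1}t^{N-1}=a^{p-1}t^{a-p}$. Set
$d_n=1-(M_{n+1}/M_n)^{1/p}\in[0,1)$. An integration by parts and~\eqref{record} give
$$
\int_1^LW't^{a-p}dt\geq(p-a)\int_1^LWt^{a-p-1}dt\geq(p-a)\,d_n\int_2^3t^{-p-1}dt.
$$
Therefore
\begin{equation}\label{grad}
\int_1^LE_n(|V'|)t^{N-1}dt\geq\frac{a^p}{p}(1-L^{-p})+c\,d_n+\int_1^L\Gamma t^{N-1}dt.
\end{equation}

\emph{The terms containing $\Psi_n$.} Let $S=\{t\in(1,L):t|V'(t)|<bV(t)\}$. On $S$ we
have $|V'|\leq(b/a)|U'|$. The strict convexity of $x^p$ then gives
$\Gamma\geq c|U'|^p\geq ct^{-N-p}$. By~\eqref{Psin}, for large $n$,
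$$
\int_S\Psi_n(V)t^{N-1}dt\leq\nu\int_1^L\Gamma t^{N-1}dt.
$$
On $(1,L)\setminus S$ we have $t^{N-1}\leq t^N|V'|/(bV)\leq V^{-p-1}|V'|/b$,
by~\eqref{record}. Since $V$ is monotone and absolutely continuous, the substitution
$s=V(t)$ gives
$$
\int_{(1,L)\setminus S}\Psi_n(V)t^{N-1}dt\leq\frac1b\int_0^1\Psi_n(s)s^{-p-1}ds.
$$
On the other hand, the substitution $s=t^{-b}$ and the inequality $N/b>p$ give
$$
\int_1^L\Psi_n(\psi)t^{N-1}dt=\frac1b\int_{L^{-b}}^1\Psi_n(s)s^{-N/b-1}ds
\geq\frac1b\int_{L^{-b}}^1\Psi_n(s)s^{-p-1}ds.
$$
Finally, by~\eqref{Psin},
$$
\int_0^{L^{-b}}\Psi_n(s)s^{-p-1}ds\leq CL^{-bp^2/N}\leq CL^{-b},\qquad
\int_L^\infty\Psi_n(V)t^{N-1}dt\leq CL^{-p}\leq CL^{-b}.
$$
Together these estimates yield
\begin{equation}\label{pot}
\int_1^\infty\Psi_n(V)t^{N-1}dt\leq
\int_1^L\big[\nu\Gamma+\Psi_n(\psi)\big]t^{N-1}dt+CL^{-b}.
\end{equation}

Inserting~\eqref{psi}--\eqref{pot} in~\eqref{scaled}, we obtain, for all large $n$,
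$$
b^{p-1}(\nu Q-\beta)+c\,d_n\leq CM_n^{b/(p-b)}.
$$
Under (C3) this is impossible, since $M_n\to0$. Under (C4) the first term vanishes, and
$N\geq p(p+1)/2$ is equivalent to $b/(p-b)\geq1$. So $d_n\leq CM_n$, and
$\sum d_n<\infty$ by~\eqref{sum}. Hence
$$
\lim_{n\to\infty}M_n=M_1\prod_{n\geq1}(1-d_n)^p>0,
$$
which contradicts~\eqref{sum}. In every case $\G(u)=1$, and $u$
solves~\eqref{prob}.\qed

\subsection{Proof of Proposition~\ref{structure}}\label{P2}
We keep the setting of Steps I and II, and again derive a contradiction from
$\G(u)<1$.

Under i), for small $h$, Lemma~\ref{key}~ii) and~\eqref{Phi1} give
$$
(1-\theta')F(R(h),he_1)\leq\Phi(R(h),h)-\Phi(R(h),\theta h)\leq C_0h^\ell.
$$
With~\eqref{F3} this yields~\eqref{absurd}, which is impossible.

Assume now ii), and put
$$
I(r)=\int_r^\infty j(v,|v'|)t^{N-2}dt.
$$
This is positive for all $r>0$, because $v$ is positive and tends to $0$. We prove two
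incompatible estimates for $I$.

For large $R$ let $h=v(R)$, so that $h^pR^N\to0$ by~\eqref{decay}. Then $\phi_{h,2R}$
is admissible. Also $j(v,|\nabla v|)=0$ a.e.\ on $\{v=h\}$.
So~\eqref{test},~\eqref{Phi2} and Lemma~\ref{key}~i) give
$$
\int_{B_{2R}\setminus B_R}j(v,|\nabla v|)dx\leq Ch^pR^{N-p}+Ch^\ell R^N=o(R^{-p}).
$$
Summing over dyadic annuli, we find
\begin{equation}\label{upper}
I(r)=o(r^{-p-1})\qquad\text{as $r\to\infty$}.
\end{equation}

Next we stretch the tail of $v$. This is an infinitesimal version of the insertion of
a plateau used in~\cite{JS} for $N=1$. Take $0<r_1<r_2$ with $v(r_1)\leq\delta$, and
define a radial function $w$ by
$$
w(\chi(r))=v(r),\qquad\chi(r)=r+\eps\min\{(r-r_1)_+,\,r_2-r_1\}.
$$
The Jacobian $\chi'(\chi/r)^{N-1}$ lies between $1$ and $1+C\eps$, so $w$ is allowed
in~\eqref{min} for small $\eps>0$. We have $w=v$ on $B_{r_1}$, and
$v\leq w\leq\delta$ elsewhere. By~\eqref{Phi2}, the left-hand side of~\eqref{min} is at
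least $\int_{|x|>r_1}[\Psi(w)-\Psi(v)]dx$. This integral is nonnegative, because
$\Psi\geq0$ and the Jacobian is at least $1$. Hence
$$
\int_{r_1}^\infty j(v,|v'|)r^{N-1}dr\leq
\int_{r_1}^\infty\chi'j(v,|v'|/\chi')\chi^{N-1}dr.
$$
For $s\in[0,\delta]$ set $D(s,t)=j(s,t)-(1+\eps)j(s,t/(1+\eps))$. By convexity,
$D(s,\cdot)$ is non-decreasing. Together with ii), this gives
$$
D(s,t)\geq\big(1-(1+\eps)^{1-q}\big)\,j(s,\min\{t,\delta\})\geq0.
$$
In particular $\chi'j(v,|v'|/\chi')\leq j(v,|v'|)$, and we deduce that
$$
\int_{r_1}^{r_2}D(v,|v'|)r^{N-1}dr\leq
\int_{r_1}^\infty j(v,|v'|)\big(\chi^{N-1}-r^{N-1}\big)dr.
$$
Divide by $\eps$ and let $\eps\to0$. Since $(N-1)/(q-1)=p+1$, we get
$$
\int_{r_1}^{r_2}j(v,\min\{|v'|,\delta\})r^{N-1}dr\leq(p+1)(r_2-r_1)I(r_1).
$$
So $j(v,\min\{|v'|,\delta\})r^{N-1}\leq(p+1)I(r)$ for a.e.\ large $r$. As $I(r)\to0$
and $j(v,\delta)\geq\nu\delta^p$, it follows that $|v'|<\delta$ for a.e.\ large $r$.
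The inequality then reads $-rI'(r)\leq(p+1)I(r)$. Thus the positive function
$r^{p+1}I(r)$ is eventually non-decreasing, which contradicts~\eqref{upper}.\qed

\subsection{Proof of Theorem~\ref{sharp}}\label{P3}
Multiplying $j_1$ and $F$ by the same constant, we may assume that $\nu=1$. We build a
barrier $z$ of mass $1/2$ such that truncation by $z$ lowers the energy. This will
give (R).

Since (C1) fails and~\eqref{range} holds,
\begin{equation}\label{eta}
\eta:=\frac12\Big(\tau-\frac{p^2-N\sigma}{\ell}\Big)\in(0,\tau).
\end{equation}
Since (C2) fails, $N>p$ and $b>0$. For $\xi\in(0,1]$ let
$$
\Lambda(\xi)=\big(p\xi^{p-1}-(p-1)\xi^p\big)^{-1}.
$$
This function is continuous and decreasing, and $\Lambda(1)=1$. If $N\leq p^2$, then
$b\leq a$ and $\Lambda(b/a)=Q$, because $pa-(p-1)b=p$.

\vskip5pt\noindent
{\bf Step I. [The barrier]}
We choose a number $\xi\in(0,1]$ and two functions, $\lambda(y)$ for $y>0$ and $Y(r)$
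for $r\geq1$. As (C3) and (C4) fail, one of two cases occurs.

\vskip3pt\noindent
{\bf Case I.} Either $N>p^2$, or $N\leq p^2$ and $\beta>Q$. Choose $\xi$ with
$a\xi<b$ and $\Lambda(\xi)\leq\beta$, taking $\xi=1$ if $N>p^2$. Let $\lambda$ be a
constant such that
$$
a\xi<\lambda<\min\{b,(a+\eta/p)\xi\},\qquad\text{and put}\qquad Y(r)=r^{N-p\lambda/\xi}.
$$

\noindent
{\bf Case II.} $N<p(p+1)/2$ and $\beta=Q$. Then $2b<p$. Take $\xi=b/a$, fix $\vartheta$
with $b/(p-b)<\vartheta<1$ and, for a small $\eps_0>0$, put
$$
\lambda(y)=b+\eps_0y^\vartheta,\qquad
Y(r)=\big(1+p\eps_0\vartheta\xi^{-1}\log r\big)^{-1/\vartheta}.
$$

In both cases $\Lambda:=\Lambda(\xi)\in[1,\beta]$, $Y(1)=1$, and
\begin{equation}\label{Y}
rY'=\big(N-p\lambda(Y)/\xi\big)Y,\qquad cr^{-\eta}\leq Y(r)\leq1,\qquad
\int_1^\infty Y\,\frac{dr}r<\infty.
\end{equation}
Let $z(r)=1$ for $r\leq1$ and $z(r)=(r^{-N}Y(r))^{1/p}$ for $r\geq1$. Then
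\begin{equation}\label{ode}
-\xi z'(r)=\zeta(r,z(r))\quad\text{for $r>1$},\qquad\text{where}\quad
\zeta(r,s)=\frac sr\,\lambda(r^Ns^p),
\end{equation}
and $z\in W^{1,p}(\R^N)$. We define
$$
G_1(s)=\frac{|s|^p}{2\|z\|_p^p},\qquad
\bar M=\frac{2\|z\|_p^p}{|B_1|}=2+2N\int_1^\infty Y\,\frac{dr}r.
$$
Thus $\G(z)=1/2$, and every Schwarz symmetric $w$ with $\G(w)\leq1$ satisfies
$r^Nw(r)^p\leq\bar M$.

We claim that, for $0<y\leq\bar M$,
\begin{equation}\label{Theta}
Ny\lambda'(y)\leq\lambda(y),\qquad
\Theta(y):=b-\lambda(y)+y\lambda'(y)\Big(\frac N{\lambda(y)}-p\Big)\geq cy.
\end{equation}
In Case I this is clear, since $\Theta=b-\lambda>0$. In Case II,
$\int_1^\infty Y\,dr/r=\xi/(p\eps_0(1-\vartheta))$, so $\eps_0\bar M^\vartheta\to0$ as
$\eps_0\to0$. Hence $\lambda(y)\to b$ and $y\lambda'(y)\to0$, uniformly on
$(0,\bar M]$. Moreover
$$
\Theta(y)=\eps_0y^\vartheta\Big[\vartheta\Big(\frac N{\lambda(y)}-p\Big)-1\Big],
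$$
and the bracket tends uniformly to $\vartheta(p-b)/b-1>0$. So~\eqref{Theta} holds for a
small $\eps_0$, which we now fix.

\vskip5pt\noindent
{\bf Step II. [The Lagrangian]}
Let
$$
g(x)=\begin{cases}
\Lambda x^p&\text{if $0\leq x\leq\xi$},\\
\Lambda\big(p\xi^{p-1}x-(p-1)\xi^p\big)&\text{if $\xi\leq x\leq1$},\\
x^p&\text{if $x\geq1$}.
\end{cases}
$$
The middle piece is tangent to $\Lambda x^p$ at $\xi$, equals $1$ at $x=1$, and has
slope $p/(p-(p-1)\xi)\leq p$. It is at least $x^p$ at both ends of $[\xi,1]$, hence on
the whole interval. So $g$ is convex and increasing, and $x^p\leq g(x)\leq\Lambda x^p$.

Define a continuous function $\omega:(0,\infty)\to(0,\infty)$ by
$\omega(z(r))=\zeta(r,z(r))/\xi$ for $r\geq1$, and $\omega(s)=\omega(1)$ for $s>1$.
By~\eqref{ode}, $\omega(z(r))=|z'(r)|$ for $r>1$, and $\omega(s)\to0$ as $s\to0$. We
take $j_1=j$, where
$$
j(s,t)=\omega(|s|)^p\,g\big(t/\omega(|s|)\big)\quad\text{for $s\neq0$},\qquad j(0,t)=t^p.
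$$
This function is continuous, since $|j(s,t)-t^p|\leq\omega(|s|)^p$. It is even in $s$,
convex and increasing in $t$, and $t^p\leq j(s,t)\leq\beta t^p$. If $N>p^2$, then
$j(s,t)=t^p$.

The next lemma is proved by a calibration, in the manner of the classical theory of
fields of extremals.

\begin{lemma}\label{calibration}
There is $c_1>0$ with the following property. Let $w\in W^{1,p}(\R^N)$ be Schwarz
symmetric, with $w\leq1$ and $\G(w)\leq1$. Put $\underline w=\min\{w,z\}$ and
$\overline w=\max\{w,z\}$. Then
$$
\int_{\R^N}\big[j(w,|\nabla w|)-j(\underline w,|\nabla\underline w|)\big]dx\geq
c_1\int_{|x|>1}|x|^{-\eta}\int_{z(x)}^{\overline w(x)}s^{\ell-1}ds\,dx.
$$
\end{lemma}

\begin{proof}
Over $[1,\infty)$, the graphs of $z$ and $\overline w$ and the region between them lie in
$$
\Omega=\{(r,s):\ r\geq1,\ z(r)\leq s\leq1,\ r^Ns^p\leq\bar M\}.
$$
Writing $y=r^Ns^p$, we have
\begin{equation}\label{derivs}
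\frac{r\,\partial_r\zeta}{\zeta}=-1+\frac{Ny\lambda'(y)}{\lambda(y)},\qquad
r\,\partial_s\zeta=\lambda(y)+py\lambda'(y).
\end{equation}
Let $(r,s)\in\Omega$, and let $r'\in[1,r]$ satisfy $z(r')=s$. By~\eqref{Theta}
and~\eqref{derivs}, $\zeta(\cdot,s)$ is non-increasing on $[r',r]$. So
$\zeta(r,s)\leq\zeta(r',s)=\xi\omega(s)$. The convex function $j(s,\cdot)$ equals
$\Lambda t^p$ on $[0,\xi\omega(s)]$, and therefore
\begin{equation}\label{support}
j(s,t)\geq\Lambda\big(p\,\zeta(r,s)^{p-1}t-(p-1)\zeta(r,s)^p\big)
\qquad\text{for all $t\geq0$}.
\end{equation}
By the definition of $g$, equality holds when $s=z(r)$ and $t=\omega(s)=|z'(r)|$.

Now set
$$
Z(r,s)=p\,r^{N-1}\int_0^s\zeta(r,t)^{p-1}dt,\qquad
P(r,s)=\partial_rZ(r,s)-(p-1)r^{N-1}\zeta(r,s)^p.
$$
Since $\overline w$ is non-increasing,~\eqref{support} gives, for a.e.\ $r>1$,
$$
r^{N-1}j(\overline w,|\overline w'|)\geq
\Lambda\Big(P(r,\overline w)-\frac d{dr}\big[Z(r,\overline w(r))\big]\Big),
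$$
with equality when $\overline w$ is replaced by $z$. We subtract and integrate. No
boundary term remains, because $\overline w=z$ on $(0,1]$ and
$0\leq Z\leq Cr^{N-p}s^p\leq Cr^{-p}$ on $\Omega$. Hence
\begin{equation}\label{calib}
\int_0^\infty\big[j(\overline w,|\overline w'|)-j(z,|z'|)\big]r^{N-1}dr\geq
\Lambda\int_1^\infty\int_{z(r)}^{\overline w(r)}\partial_sP(r,s)\,ds\,dr.
\end{equation}
By~\eqref{derivs},
$$
\partial_sP=p(p-1)r^{N-2}\zeta^{p-1}
\Big(\frac{N-1}{p-1}+\frac{r\,\partial_r\zeta}\zeta-r\,\partial_s\zeta\Big)
=p(p-1)r^{N-2}\zeta^{p-1}\Theta(y).
$$
On $\Omega$ we have $\zeta\geq cs/r$ and $s^{\ell-p}\leq\bar M^{p/N}r^{-p}$. Also
$\Theta(y)\geq cY(r)\geq cr^{-\eta}$, by~\eqref{Theta} and~\eqref{Y}. So
$\partial_sP\geq c_1r^{N-1-\eta}s^{\ell-1}$ on $\Omega$, for some $c_1>0$. The lemma
follows from~\eqref{calib}, from $\Lambda\geq1$, and from the a.e.\ identity
$$
j(w,|\nabla w|)-j(\underline w,|\nabla\underline w|)
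=j(\overline w,|\nabla\overline w|)-j(z,|\nabla z|).\qedhere
$$
\end{proof}

\noindent
{\bf Step III. [The nonlinearity]}
We define
$$
F(r,s)=(1+r)^{-\eta}\int_0^{s_+}\Big[t^{p-1}\Big(1-\frac t{z(r)}\Big)_+
+\frac{c_1}2\,t^{\ell-1}(1-t)_+\Big]dt.
$$
The derivative $\partial_sF$ is continuous, nonnegative and non-increasing in $r$. It
is positive for $0<s<1$ and vanishes elsewhere. Also
$0\leq F(r,s)\leq C(1+r)^{-\eta}\min\{|s|^p,1\}$. This
proves~\eqref{F0}--\eqref{F2} and property ii) of the theorem.

It remains to check~\eqref{F3}. For $r\geq1$ and $s\in[0,1]$,
$$
F(r,s)\geq c\,r^{-\eta}\big(\min\{s,z(r)\}^p+s^\ell\big).
$$
If $s\leq z(r)$, this is at least $cr^{-\tau}s^{p+\sigma}$, because $\eta<\tau$. If
$s>z(r)$, put $\theta=(p+\sigma)/\ell\in(0,1)$. By~\eqref{eta},
$N(1-\theta)=\tau-2\eta$. Since $z(r)^p\geq cr^{-N-\eta}$,
$$
z(r)^p+s^\ell\geq z(r)^{p(1-\theta)}s^{\ell\theta}\geq c\,r^{-\tau+\eta}s^{p+\sigma}.
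$$
So~\eqref{F3} holds with $r_0=\delta=1$, and all the standing assumptions are satisfied.

\vskip5pt\noindent
{\bf Step IV. [Verification of (R) and conclusion]}
Let $u\in X$ with $\G(u)=1$, and put
$$
w_0=|u|^*,\qquad w_1=\min\{w_0,1\},\qquad w_2=\min\{w_1,z\}.
$$
Then $\G(w_0)=1$, and $J(w_0)\leq J(u)$ by~\eqref{sym}. As $F(r,\cdot)$ is constant on
$[1,\infty)$, we have $J(w_1)\leq J(w_0)$, with equality only if $w_1=w_0$. For
$s\geq z(r)$ we have $\partial_sF(r,s)\leq\frac{c_1}2r^{-\eta}s^{\ell-1}$. So
Lemma~\ref{calibration} gives $J(w_2)\leq J(w_1)$, with equality only if $w_2=w_1$.
Now $\G(w_2)\leq\G(z)=1/2$, so $w_2\neq w_0$. Hence $J(w_2)<J(u)$, which proves (R).

Finally, we show that $J(w)\geq T$ whenever $\G(w)<1$. Replacing $w$ by $|w|$, we may
assume that $w\geq0$. By continuity, for each $h>0$ there is $R>0$ such that
$\G(\max\{w,\phi_{h,R}\})=1$. Then $1-\G(w)\leq\G(\phi_{h,R})\leq1$, so $h^pR^N$ stays
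between two positive constants. Thus $R\to\infty$ and
$\|\nabla\phi_{h,R}\|_p^p\leq CR^{-p}\to0$ as $h\to0$. Since $F$ is non-decreasing in $s$,
$$
T\leq J(\max\{w,\phi_{h,R}\})\leq J(w)+\beta\|\nabla\phi_{h,R}\|_p^p\to J(w).
$$
By Proposition~\ref{abstract}~ii), problem~\eqref{prob} has no solution.\qed

\end{document}
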